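# Quantum percolation law for the exact ground state of the Bose-Hubbard model with random local impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutzwiller calculations on small lattices suggest that bosons in a binary random potential can be superfluid when the favourable sites do not percolate, with a superfluid fraction proportional to $t^L$. Here $t$ is the hopping amplitude and $L$ an integer percolation length. We prove this law, and determine its amplitude, for the exact many-body ground state at strong disorder, in the thermodynamic limit and in every dimension $d\ge2$. We also find its range of validity. For interaction $U$ and impurity potential $\Delta$, the law holds when $U/\Delta\ll(t/\Delta)^{(L+1)/2}$, and it fails for most chemical potentials when $(t/\Delta)^{(L+1)/2}\ll U/\Delta\ll1$. The same analysis proves the mean-field law at the parameters where it was observed.

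## I. Introduction

The competition between superfluidity and disorder in lattice boson systems goes back to Fisher *et al.* [1]. Cold atoms offer a simple version of the problem, in which a second species is frozen at random sites and produces a binary potential [2].

The phase diagram of this model contains *partially compressible* regions, where only one of the two homogeneous components would be superfluid [3]. Buonsante, Massel, Penna and Vezzani [4] studied these regions in the site-dependent Gutzwiller approximation. They argued that tunnelling between favourable sites makes them superfluid for $d\ge2$. On lattices of 400 sites they observed the law $f_s\propto t^L$, where $L$ measures the longest bridge needed to span the sample.

Later work shows that quantum fluctuations matter here. The theorem of inclusions places a glass next to the Mott insulator [5]. Percolation criteria for the transition have been studied numerically [6], and scaling arguments locate it where the Josephson and charging energies of condensate puddles are comparable [7].

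Rigorous results are scarcer. Condensation is known for hard-core bosons at half filling [8] and, recently, for the clean dilute gas [9]. Superfluidity has been proved in Gross-Pitaevskii limits, including one with disorder in one dimension [10]. The homogeneous Gutzwiller theory has been derived at large coordination number and analysed in detail [11]. Upper bounds on $f_s$ are classical [12], but we know of no published lower bound for the ground state of this model in the thermodynamic limit.

In this paper we obtain the leading term of the exact superfluid fraction at strong disorder, and we identify the interaction scale at which that term is lost. We do so by bounding $f_s$ between two resistor networks that have the same limit.

The lower bound comes from a second-moment estimate for a world line inserted along a random path. Averaging over paths with few intersections is an idea of Benjamini, Pemantle and Peres [13], later applied to perturbed lattices and classical spin systems [14]. We claim no priority for insertion arguments as a route to condensation. The dominance of the critical bridges is an instance of the argument of Ambegaokar, Halperin and Langer [15].

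Section II defines the model and the percolation length. Section III derives the two network bounds, and Sec. IV presents the results. The estimates on which they rest are proved in Appendices A–E.

## II. The model

On the torus $\Lambda=(\mathbb Z/\ell\mathbb Z)^d$, with $d\ge2$ and $M=\ell^d$, consider

$$H=\sum_x\Big[\frac U2n_x(n_x-1)+(v_x-\mu)n_x\Big]-t\sum_{\{x,y\}}(a_x^\dagger a_y+a_y^\dagger a_x).\tag{1}$$

The second sum runs over nearest-neighbour bonds. The $v_x$ are independent, equal to $\Delta$ with probability $p_0$ and to $0$ otherwise. Let $\Psi$ be a normalized ground state on Fock space with a definite particle number $N$. In that sector it is unique and strictly positive in the occupation basis.

Multiply the hopping from $x$ to $y$ by $e^{i\theta B_{xy}}$, where $B_{xy}=(y-x)_1$, and let $E_\theta$ be the lowest $N$-particle energy. As in Ref. [4],

$$f_s=\lim_{\theta\to0}\frac{E_\theta-E_0}{tN\theta^2}.\tag{2}$$

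Let $F$ be the favourable sublattice and $q$ its density. Except in Sec. IV C, $F=\{x:v_x=0\}$ and $q=1-p_0$. The graph $G_r$ joins sites of $F$ at lattice distance at most $r$. Its percolation threshold $q_r$ decreases from $q_0=1$ to zero as $r$ grows. We exclude the countably many values $q=q_r$ and define the *percolation length* $L\ge0$ by

$$q_{L+1}<q<q_L .$$

Thus percolation requires bridges over $L$ unfavourable sites.

Let $h_z$ be the distance from $z$ to $F$, and $m_z$ the number of lattice paths of length $h_z$ from $F$ to $z$. Give each bond the conductance

$$\kappa_{xy}=\begin{cases}\infty,&h_x+h_y<L,\\ m_xm_y,&h_x+h_y=L,\\ 0,&h_x+h_y>L.\end{cases}\tag{3}$$

The conductivity of this network on $\mathbb Z^d$ is

$$\sigma=\inf_\phi\ \mathbb E\sum_{i=1}^d\kappa_{0e_i}(\phi_{e_i}-\phi_0)^2,\qquad \infty\cdot0=0.\tag{4}$$

The infimum is over random $\phi$ whose gradient is integrable, is jointly stationary with $F$, and has mean $e_1$. The number $\sigma$ depends only on $d$ and $q$, and Appendix C shows that $0<\sigma<\infty$.

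A *puddle* is the set of sites within distance $\lfloor L/2\rfloor$ of a cluster of $G_L$. Puddles are disjoint, and every bond with $h_x+h_y<L$ lies inside one. Since $q<q_L$, their diameters have exponential tails [16].

The thermodynamic limit is always taken first. Thus $X\simeq Y$ means that, for each $\delta>0$, the quantity $\limsup_{\ell\to\infty}\mathbb P(|X/Y-1|>\delta)$ tends to zero in the stated limit of the parameters. In the proofs we may therefore follow a sequence of parameters along which $\ell$ grows as fast as needed.

## III. Resistor-network bounds

For conductances $w$ on the torus, put

$$\sigma_\Lambda[w]=\min_\chi\frac1M\sum_{\{x,y\}}w_{xy}(B_{xy}+\chi_y-\chi_x)^2.\tag{5}$$

The Gutzwiller superfluid fraction of Ref. [4] is $(M/N)\,\sigma_\Lambda[\alpha_x\alpha_y]$, where the $\alpha_x$ are the local order parameters. We now bound the exact $f_s$ by expressions of this form.

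Let $\psi_x=a_x\Psi$, viewed as a positive function of the $(N-1)$-particle occupation configuration $\xi$. Write $\xi+x$ for $\xi$ with one particle added at $x$. The first-order correction to $\Psi$ in $\theta$ is imaginary, so the twisted ground state is $\Psi e^{-i\theta f}+O(\theta^2)$ for a real function $f$. Minimizing the energy over such states gives the exact formula

$$Nf_s=\min_f\sum_{\{x,y\}}\sum_\xi\psi_x(\xi)\psi_y(\xi)\big[B_{xy}+f(\xi+y)-f(\xi+x)\big]^2.\tag{6}$$

Let $\Phi\ge0$ be any normalized $(N-1)$-particle vector, and set $r_x=\|\Phi^2/\psi_x\|$. Here and below, products and quotients of vectors are taken componentwise. Then

$$\sigma_\Lambda\Big[\frac1{r_xr_y}\Big]\le\frac NMf_s\le\sigma_\Lambda\big[\,\|\psi_x\|\,\|\psi_y\|\,\big].\tag{7}$$

The upper bound follows by choosing $f=\sum_x\chi_xn_x$, as in Ref. [12].

For the lower bound, take the minimizing $f$ and set $\chi_x=\sum_\xi\Phi(\xi)^2f(\xi+x)$. By the Schwarz inequality, $(B_{xy}+\chi_y-\chi_x)^2$ is at most the $\{x,y\}$ term of (6) multiplied by $\sum_\xi\Phi^4/(\psi_x\psi_y)\le r_xr_y$.

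## IV. Partially compressible phase

### A. Quantum percolation law

Keep $\mu/\Delta$ in a fixed compact subinterval of $(0,1)$, and define

$$\bar n=\frac\mu U,\qquad\epsilon=\frac t{\Delta-\mu},\qquad g=\frac U\Delta\Big(\frac\Delta t\Big)^{(L+1)/2}.$$

Up to bounded factors, $g^2$ is the ratio of $U$ to the Josephson energy $\bar nt\epsilon^L$ of a critical bridge.

**Theorem 1.** *If $t/\Delta\to0$ and $g\to0$, the exact ground state of (1) satisfies*

$$f_s\simeq\frac\sigma q\Big(\frac t{\Delta-\mu}\Big)^L.\tag{8}$$

These parameters lie in the partially compressible region of Ref. [4]. Indeed, a homogeneous impurity lattice is empty, whereas the mean-field lobes of the impurity-free lattice end below $t=U^2/(8d\mu)$.

The proof combines two estimates. Appendix A shows that $N\simeq q\bar nM$ and that, uniformly in the disorder,

$$\|\psi_z\|\le\sqrt{\bar n}\,\epsilon^{h_z}\big(m_z+o(1)\big)\quad(h_z\le L),\qquad\|\psi_z\|\le C\sqrt{\bar n}\,\epsilon^{L+1}\quad(h_z>L).\tag{9}$$

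Appendix B defines the giant cluster $\mathcal C$ of $G_{L+1}$. Appendix D constructs, on an event of probability tending to one, a single vector $\Phi$ such that

$$r_z\le\frac{(1+o(1))\,\mathcal J_z}{\sqrt{\bar n}\,\epsilon^{h_z}m_z}\tag{10}$$

for all $z$ within distance $\lceil L/2\rceil$ of $\mathcal C$. The random factors satisfy $\mathcal J_z\ge1$ and $\mathbb E(\mathcal J_z-1)^4\le Cg^4$.

Divide the conductances on both sides of (7) by $\bar n\epsilon^L$. By (9) and the inequality $1/r_z\le\|\psi_z\|$, both networks satisfy hypothesis (a) of Appendix C. By (10), the left one also satisfies hypothesis (b). Both conductivities therefore tend to $\sigma$, which proves (8).

The same estimate gives condensation. The Schwarz inequality yields $\langle\Phi,\psi_x\rangle\ge1/r_x$, so the uniform orbital on $\mathcal C$ holds a fraction $1-o(1)$ of the bosons on $\mathcal C$.

### B. Breakdown of the law

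The condition on $g$ has the correct exponent.

**Theorem 2.** *Draw $\mu/\Delta$ uniformly from a compact subinterval of $(0,1)$ of positive length, independently of the disorder. If $U/\Delta\to0$ and $g\to\infty$, then $f_s/\epsilon^L\to0$ in probability, the thermodynamic limit being taken first.*

The proof, in Appendix E, shows that the particle number of a typical puddle freezes. Together the two theorems place the onset of the law at

$$t_*=\Delta\,(U/\Delta)^{2/(L+1)}.$$

This scale depends on the impurity density through $L$, unlike the compressibility boundaries. For $L\ge1$ it lies deep inside the partially compressible region.

### C. Mean-field law

We return to the setting of the numerical observation in Ref. [4]. Fix $0<\Delta<U$ and $\mu=\Delta$. The favourable sites are now the impurities, so $q=p_0$.

**Theorem 3.** *As $t\to0$, the Gutzwiller superfluid fraction satisfies*

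$$f_s^{\rm G}\simeq\frac\sigma{4-2q}\,(\chi_0t)^L,\qquad\chi_0=\frac{U+\Delta}{\Delta(U-\Delta)}.\tag{11}$$

Take a minimizing product state with nonnegative coefficients. Each factor is a one-site ground state in the field $\gamma_x=t\sum_{y\sim x}\alpha_y$. A positive field gives a positive order parameter, so the $\alpha_x$ are either all positive or all zero.

They cannot all vanish when $F\neq\emptyset$. Otherwise we could place $(|0\rangle+|1\rangle)/\sqrt2$ on one impurity at no cost, and obtain a minimizer with exactly one nonzero $\alpha_x$.

The one-site bound $\alpha_x\le C(1+\gamma_x)$ implies $\gamma_x=O(t)$ uniformly. On $F$, degenerate perturbation theory gives $\alpha_x=\frac12+O(t)$ and $\langle n_x\rangle=\frac12+O(t)$. Off $F$, one has $\alpha_x=\chi_0\gamma_x(1+O(t))$ and $\langle n_x\rangle=1+O(t)$.

Iteration gives $\alpha_z\le C(Ct)^{h_z}$. Induction on $h_z$ then gives $\alpha_z=\frac12(\chi_0t)^{h_z}(m_z+o(1))$ for $h_z\le L$. Hence $4\alpha_x\alpha_y/(\chi_0t)^L$ satisfies both hypotheses of Appendix C. Since $N/M\simeq1-q/2$, Eq. (11) follows.

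## V. Summary

Tunnelling between non-percolating favourable sites sustains a superflow in the exact ground state in every dimension $d\ge2$. For $t_*\ll t\ll\Delta$ the superfluid fraction is given by (8), with exponent and amplitude fixed by a classical percolation problem. For $t\ll t_*$ this leading term disappears for most chemical potentials.

We have not shown that $f_s$ vanishes exactly below $t_*$, so Theorem 2 does not by itself establish a Bose glass. For $\Delta<U$ our result concerns the Gutzwiller theory only.

## Appendix A: Local bounds

In Appendices A, D and E we set $\Delta=1$, and both $t$ and $U$ are small. The constants $C,c>0$ depend only on $d$, $q$ and the interval containing $\mu$. Put

$$K=H-E_0,\qquad W_x=Un_x-\mu1_{x\in F},\qquad\vartheta=\sqrt{t+U},$$

and let $V_x(n_x)$ be the on-site term of (1). Note that $K\ge0$ in every particle-number sector.

Commuting $a_x$ with $H$ gives

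$$(K+v_x-\mu+Un_x)\psi_x=t\sum_{y\sim x}\psi_y.\tag{A1}$$

With $\rho_x=\langle n_x\rangle$, this implies

$$U\langle n_x(n_x-1)\rangle+(v_x-\mu)\rho_x\le t\sum_{y\sim x}\sqrt{\rho_x\rho_y}.$$

At a site of maximal density we find $\rho_x\le C/U$. This argument applies on any subgraph, with any on-site energies not below $-2$. Applying it to both $H$ and $H-n_x$ yields

$$\langle n_x^2\rangle\le C\bar n^2,\qquad n_x\le K+C\bar n.\tag{A2}$$

Next, cut the bonds at $x$. Let $E'$ be the ground energy of the remaining sites, and $K'\ge0$ their Hamiltonian minus $E'$. A product trial state gives $E_0\le E'+\min V_x$. The removed hopping operator is bounded by $t\sum_{y\sim x}(n_x+n_y)$. Using (A2) with $K'$ for $n_y$ and with $K$ for $n_x$, we get

$$V_x(n_x)-\min V_x\le2K+Ct\bar n.$$

For either kind of site, $W_x^2\le CU(V_x-\min V_x+U)$. Since also $|W_x|\le W_x^2/\vartheta+\vartheta$,

$$W_x^2\le C(UK+\vartheta^2),\qquad|W_x|\le C\vartheta(K+1).\tag{A3}$$

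We also need to control small occupations at $x\in F$. Choose functions $u_1,u_2$ of $n_x$ with $u_1^2+u_2^2=1$ and Lipschitz constants at most $C/\bar n$, such that $u_1=1$ below $\bar n/4$ and $u_1=0$ above $\bar n/2$.

The matrix elements of $u_1Ku_1+u_2Ku_2-K$ are bounded by $C\bar n^{-2}$ times those of the hopping at $x$. By (A2), this operator is at most $C\bar n^{-2}(K+\bar n)$. By (A3), $u_1Ku_1\ge c\bar nu_1^2$. Hence $\bar nu_1^2\le C(K+U)$, and

$$\frac{\bar n}{n_x+1}\le1+C|W_x|+\bar nu_1^2\le1+C\vartheta+CK.$$

Since $K-W_x+C\vartheta\ge K/2$, the spectral theorem gives a constant $s_0$ such that, for all $z$, all $x\in F$ and all $s>0$,

$$\|e^{-s(K-W_z)}\|\le e^{C\vartheta s},\qquad\big\|(n_x+1)^{-1/2}e^{-s(K-W_x)}\big\|^2\le\frac{e^{C\vartheta(1+s)}}{\bar n}\max\Big(1,\frac{s_0}s\Big).\tag{A4}$$

Finally, (A3) gives $\rho_x=\bar n(1+O(\vartheta))$ on $F$. Off $F$, Eq. (A1) gives $\|\psi_z\|\le\epsilon\sum_{y\sim z}\|\psi_y\|$, and hence $\|\psi_z\|\le C\sqrt{\bar n}(2d\epsilon)^{h_z}$. Only neighbours with $h_y=h_z-1$ contribute at leading order, and their $m_y$ add up to $m_z$. Induction proves (9), and $N=\bar n(|F|+o(M))$.

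## Appendix B: Random paths on the favourable sublattice

### 1. The giant cluster

In this appendix, clusters are those of $G=G_{L+1}$, and the disorder is extended periodically to $\mathbb Z^d$. Cut the torus into $k^d$ blocks with sides between $R_0$ and $2R_0$. Label the blocks of the extension by $\mathbb Z^d$, and call two blocks adjacent if their labels are at sup-distance one.

A site of $F$ is *long* if its cluster has diameter at least $R_0$. A block is *good* if it contains a long site and if all long sites in it and in adjacent blocks are connected within distance $10R_0$ of it. Otherwise it is *bad*. We quote two standard facts.

**(P)** For $q>q_{L+1}$, the probability that a block is good tends to one as $R_0\to\infty$.

**(T)** If the blocks are split into two connected sets, the blocks of either set that are adjacent to the other form a connected set [17].

Fact (P) is the local-uniqueness consequence of the Grimmett-Marstrand theorem, which we use in its finite-range site form. Reference [18] writes it out for nearest-neighbour site percolation and for bond percolation on transitive graphs of polynomial growth.

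Goodness has a finite range of dependence. We can therefore fix $R_0$ so that any set $A$ of blocks of diameter at most $100k$ is entirely bad with probability at most $\beta^{|A|}$. Here $\beta$ is a sufficiently small constant depending on $d$. We also use that at most $C_d^n$ connected sets of $n$ blocks contain a given block.

A *hole* is a connected component of bad blocks. A block is *clear* if every connected set $A$ containing it, of diameter at most $100k$, has at most $|A|/30$ bad blocks. By counting, a block is clear with probability at least $3/4$, and this is decided within distance $n$ up to probability $e^{-cn}$.

Let $\mathcal G$ be the event that all holes have fewer than $k$ blocks and at least half of the blocks are clear. Counting and Chebyshev's inequality give $\mathbb P(\mathcal G)\to1$. We work on $\mathcal G$.

By (T), each finite good component is surrounded by a hole, and each hole by a connected good set. Holes have bounded size, so there is a unique infinite good component $O$. Each component of its complement is finite, with diameter at most that of the hole forming its border. In particular, clear blocks belong to $O$.

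The long sites in $O$ belong to one cluster, which we call $\mathcal C$. Let $\mathcal Y$ be the set of sites of $\mathcal C$ in clear blocks of the torus. Then $|\mathcal Y|\ge cM$.

Let $x,y\in\mathcal C$, and let $\Gamma$ be a path of blocks between them. The following two observations adapt the argument of Antal and Pisztora [19].

**(i)** *Let $A$ be the union of $\Gamma$ and the holes it meets. Then $x$ and $y$ are joined by a $G$-path of at most $C|A|$ steps, within distance $C$ of $A$.*

Enlarge $A$ by the blocks adjacent to those holes. For each component of the complement, the blocks of the enlarged set that border it are good, and they are connected by (T). Any excursion of a $G$-path into that component can therefore be rerouted near these blocks. Erasing loops gives the bound on the length.

**(ii)** *If no hole is met by $\Gamma$ both at a time $\le j$ and at a time $\ge j$, then $\Gamma_j$ contains a site of $\mathcal C$.*

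The block $\Gamma_j$ is good. Let $O'$ be its good component. If a $G$-path from $x$ to $y$ avoided $O'$, both ends of $\Gamma$ would lie in one component of the complement of $O'$. By (T), the border of that component lies in a single hole, which $\Gamma$ would meet before and after $j$. So the path visits $O'$, and all long sites of $O'$ belong to $\mathcal C$.

Let $\mathcal V$ be the set of sites within distance $\lceil L/2\rceil$ of $\mathcal C$. It is a connected component of the graph of bonds with $\kappa>0$. Let $\mathcal E$ be its set of such bonds. Define $\pi(z)=z$ on $\mathcal V$. On each other component, let $\pi$ be constant and equal to a closest site of $\mathcal V$, chosen periodically.

**(iii)** *For each lattice bond $e=\{z,z'\}$, the sites $\pi(z)$ and $\pi(z')$ are joined in $\mathcal E$ within a distance $\varrho_e$ of $e$ that has exponential tails, uniformly in $\ell$.*

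Let $n$ be one plus the largest size of a hole whose block distance from $e$ is at most ten times its size. By counting, $n$ has exponential tails. A long cluster other than $\mathcal C$ avoids $O$, so $\pi(z)$ and $\pi(z')$ lie within distance $Cn$ of $e$. Holes within that distance have size at most $Cn$. Observation (i) now gives $\varrho_e\le Cn$.

### 2. Paths that seldom meet

**Path estimate.** *There is a constant $D_0$ with the following property. For $x\in\mathcal C$ and $y\in\mathcal Y$ there is a random $G$-path from $x$ to $y$ with exactly $10kD_0$ steps, pauses being allowed. Let $I$ count the steps at which two independent copies start within distance $2(L+1)$ of each other on the torus. Then, for all fixed $x,y$,*

$$\mathbb E\big[1_{\mathcal G}1_{x\in\mathcal C}1_{y\in\mathcal Y}\,e^{cI}\big]\le C,\tag{B1}$$

*where the average is over both the disorder and the paths.*

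We first construct a path of blocks that ignores the disorder. Choose labels $u,u'$ for the blocks of $x,y$ with $2k\le(u'-u)_1<3k$ and $0\le(u'-u)_i<k$ for $i>1$. For $0\le j\le10k$, put

$$\Gamma_j=\Big\lfloor u+\frac{j(u'-u)}{10k}+\zeta_j\Big\rfloor,\qquad\zeta_j=\frac1{200}\sum_{i\ge0}\sum_l2^{3i/4}Y_{il}\,\big(1-|2^{-i}j-l|\big)_+.$$

The $Y_{il}$ are independent and uniform on $[-1,1]^d$, and only tents supported in $[0,10k]$ are included. The Lipschitz constant of $\zeta$ is below $1/10$. Hence consecutive blocks are equal or adjacent, and $(\Gamma_{j'}-\Gamma_j)_1\ge(j'-j)/10-1$ for $j'>j$.

Let $j<j'$ and suppose $n=\min(j'-j,10k-j')\ge2$. There is a tent with $n/4<2^i\le n/2$ that is supported in $(j,10k)$ and has height at least $1/2$ at $j'$. Conditioning on all other coefficients gives

$$\mathbb P(\Gamma_{j'}=u''\mid\zeta_0,\dots,\zeta_j)\le Cn^{-3/2}$$

for every block $u''$. The same holds modulo $k$, since only boundedly many lifts can be reached.

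For an independent copy $\Gamma'$, let $\Sigma=\sum_je^{-c|\Gamma_j-\Gamma_j'|}$, with distances on the torus. Given $\Gamma'$ and any past of $\zeta$, the expected remainder of this sum is at most $C$. Ordering the times in $\Sigma^n$ gives $\mathbb E\Sigma^n\le n!\,C^n$. Thus $\Sigma$ has a bounded exponential moment.

We now allow time for detours around holes. Let $b_j$ be the total size of the holes first met at time $j$, counting a hole met at time $0$ in $b_1$. Define

$$Q_0=0,\qquad Q_j=(Q_{j-1}+20b_j-1)_+.$$

All visits to a hole of size $b$ occur within $10b$ steps of the first. Hence (ii) applies at each $j\ge1$ with $Q_j=0$.

Moreover $Q_{10k}=0$. Otherwise the part of $\Gamma$ from the last zero onwards, together with its holes, would have a bad fraction of at least $1/21$. This is impossible because $u'$ is clear.

An interval $[a,a']$ between consecutive zeros either has length one and meets no hole, or satisfies $a'-a=20\sum_{a<j\le a'}b_j$. Call the second kind *busy*. At each zero choose a site of $\mathcal C$ in the current block, starting with $x$ and ending with $y$. By (i), consecutive choices can be joined in exactly $D_0(a'-a)$ steps, including pauses. This defines the path.

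Assign each meeting to the longer of the two intervals in which it occurs. Then $I\le I_1+I_2$, where

$$I_1=D_0\sum_{[a,a']}(a'-a)\,1\big[\,|\Gamma_a-\Gamma'_a|\le C(a'-a)\big]$$

runs over the intervals of the first copy, and $I_2$ is defined symmetrically.

Fix $\Gamma$ and a family of non-overlapping intervals of lengths $n_i$. If all are busy, there are connected sets of at most $2n_i$ blocks, rooted at the initial blocks of the intervals, that contain disjoint bad sets of sizes $n_i/20$. This has probability at most $\prod_i(C_d\beta^{1/20})^{n_i}\le\prod_ie^{-n_i}$.

Expanding the product over busy intervals gives, for small $s$,

$$\mathbb E_{\rm disorder}[1_{\mathcal G}e^{sI_1}]\le e^{Cs\Sigma}\prod_{a,\,n\ge1}\Big(1+e^{-n}(e^{sD_0n}-1)\,1\big[|\Gamma_a-\Gamma'_a|\le Cn\big]\Big)\le e^{C's\Sigma}.$$

The exponential moment of $\Sigma$ and the Schwarz inequality prove (B1).

## Appendix C: Limit of the resistor networks

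Let $w$ be random conductances on a sequence of tori with $\ell\to\infty$. We prove that $0<\sigma<\infty$, together with the following two statements. The methods are those of stochastic homogenization [20].

**(a)** *If $w_e\le(1+o(1))\kappa_e+o(1)$ uniformly, then $(\sigma_\Lambda[w]-\sigma)_+\to0$ in probability.*

**(b)** *Suppose also that, for events $\mathcal G'\subset\mathcal G$ of probability tending to one and a uniformly chosen bond $e$,*

$$1_{\mathcal G'}1_{e\in\mathcal E}\,(1/w_e-1/\kappa_e)_+\to0$$

*in mean square. Then $\sigma_\Lambda[w]\to\sigma$ in probability.*

### 1. Upper bound

Let $X_z$ be the first coordinate of the barycentre of the puddle of $z$, treating a site outside the puddles as a singleton. The field $X_z-z_1$ is stationary and has all moments. So $X$ is admissible in (4), and $\sigma<\infty$.

Take an admissible $\phi$ with energy below $\sigma+\delta$. By Jensen's inequality we may assume that its gradient is a function of $F$. The gradient of $u=\phi-X$ has mean zero, so the ergodic theorem along the coordinate axes gives $\mathbb E|u_z-u_0|=o(|z|)$.

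Tile $\mathbb Z^d$ by cubes of side $R$. For $z$ in a cube with corner $o$, let $D_z$ be the distance from the puddle of $z$ to the complement of the cube. Put

$$\phi'_z=X_z+\max\{-D_z,\min(D_z,u_z-u_o)\}.$$

The gradient of $\phi'$ vanishes where $\kappa=\infty$, and it is square integrable for fixed $R$. Its modulus is at most $|\nabla\phi|$ plus $C$ times one plus the adjacent puddle diameters. It equals $\nabla\phi$ except on an expected fraction of bonds that vanishes as $R\to\infty$. By uniform integrability, the mean energy of $\phi'$ is below $\sigma+2\delta$ for large $R$.

Realize the torus disorder as a restriction of the disorder on $\mathbb Z^d$. Use $\chi_z=\phi'_z-z_1$ in (5), except in cubes within $\sqrt\ell$ of the seam, where we use $X_z-z_1$ computed on the torus. These cubes contribute $o(1)$ in probability. The ergodic theorem now proves (a).

### 2. Lower bound

By (a), we may shrink $\mathcal G'$ so that $\sigma_\Lambda[w]\le\sigma+1$ on it. On $\mathcal G'$, let $\phi_z=z_1+\chi_z$ be a minimizer of (5), and put $\tilde\phi_z=\phi_{\pi(z)}$. Off $\mathcal G'$, put $\tilde\phi_z=z_1$. In both cases the gradient of $\tilde\phi$ is periodic with spatial mean $e_1$.

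Apply a uniformly random translation. By (iii), there are weights $A_e$ with all moments bounded such that

$$\mathbb E|\nabla_e\tilde\phi|^{6/5}\le\mathbb E\big[1_{\mathcal G'}1_{e\in\mathcal E}A_e|\nabla_e\phi|^{6/5}\big]+o(1)\le C\big(\mathbb E[1_{\mathcal G'}\sigma_\Lambda[w]]\big)^{3/5}+o(1).$$

The last step is Hölder's inequality applied to $(w_e|\nabla_e\phi|^2)^{3/5}(w_e^{-2})^{3/10}A_e$. For bonds in direction 1 the left side is at least one, so (a) gives $\sigma>0$. This conclusion is unconditional, because $w=\min(\kappa,\ell)$ satisfies both hypotheses.

The same bound makes $\nabla\tilde\phi$ uniformly integrable. Every subsequential limit in law of $(F,\nabla\tilde\phi)$ is therefore admissible in (4).

On $\mathcal G'$, either $\kappa_e=0$ or $\nabla_e\tilde\phi=0$ for each bond outside $\mathcal E$. Thus, for fixed $R$ and $\delta$, outside an event of vanishing probability,

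$$\min\big\{R,\ \min(\kappa_e,R)\,(\nabla_e\tilde\phi)^2\big\}\le(1+\delta)\,w_e(\nabla_e\phi)^2.$$

Pass to the limit, and then let $R\to\infty$ and $\delta\to0$. This gives $\liminf\mathbb E[1_{\mathcal G'}\sigma_\Lambda[w]]\ge\sigma$, which together with (a) proves (b).

## Appendix D: Insertion of a world line

### 1. One time step

Consider one-particle trajectories $\gamma:[0,\tau]\to\Lambda$. Give a trajectory with $j$ nearest-neighbour jumps the measure

$$\lambda(d\gamma)=t^j\,e^{-(1-\mu)|\{s:\gamma(s)\notin F\}|}\,ds_1\cdots ds_j .$$

For a family $\omega=(\gamma_1,\dots,\gamma_n)$ with initial occupations $\eta$ and final occupations $\eta'$, put

$$\Omega(d\omega)=\frac{e^{\tau E_0}\sqrt{\eta!\,\eta'!}}{n!}\exp\Big\{-\int_0^\tau\!\sum_x\Big[\frac U2n_x(n_x-1)-\mu1_{x\in F}\,n_x\Big]ds\Big\}\prod_i\lambda(d\gamma_i),$$

where $\eta!=\prod_x\eta_x!$. For a function $Z(\omega)$, let $[Z]$ be the operator whose $(\eta',\eta)$ element is $\int Z\,d\Omega$ over families with these occupations. The Feynman-Kac formula reads $[1]=e^{-\tau K}$.

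Singling out one trajectory gives the identity of Georgii, Nguyen and Zessin [21],

$$\int\Omega(d\omega)\sum_{\gamma\in\omega}Z(\gamma,\omega-\gamma)=\int\lambda(d\gamma)\int\Omega(d\omega)\,p(\gamma|\omega)\,Z(\gamma,\omega),\tag{D1}$$

$$p(\gamma|\omega)=\sqrt{(\eta_{\gamma(0)}+1)(\eta'_{\gamma(\tau)}+1)}\ \exp\Big\{-\int_0^\tau W_{\gamma(s)}\,ds\Big\}.$$

The occupations in $p(\gamma|\omega)$ are those of $\omega$. We write $\mathcal U_\gamma^\pm=[\exp(\pm\int W_{\gamma(s)}ds)]$. This is the time-ordered product of the operators $e^{-s(K\mp W_z)}$ along $\gamma$.

Define the shift $(S_x\Theta)(\xi)=\Theta(\xi+x)$. It satisfies $a_x=(n_x+1)^{1/2}S_x$ and $S_xS_x^\dagger=1$.

Take $\tau=1$. A *bridge* $b$ is a lattice path from $x\in F$ to $x'\in F$ with $0\le|b|\le L+1$ bonds. Let $\mathcal T_b$ be the set of trajectories that follow $b$ and jump only during $[\frac13,\frac23]$. Then $\lambda(\mathcal T_b)\ge ct^{|b|}$. Set

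$$Z_b(\omega)=\frac1{\lambda(\mathcal T_b)}\sum_{\gamma\in\omega\cap\mathcal T_b}\frac1{p(\gamma|\omega-\gamma)}.$$

By (D1), $[Z_b]=S_{x'}^\dagger e^{-K}S_x$. We claim that

$$\big\|[Z_bZ_{b'}]\big\|\le e^{U1[b\cap b'\ne\emptyset]}+CUt^{-|b|}\,1[b=b'].\tag{D2}$$

First consider the terms of $Z_bZ_{b'}$ involving two different members of $\omega$. Applying (D1) twice leaves an average of the ratio $p(\gamma|\omega)/p(\gamma|\omega+\gamma')$. This ratio is at most $e^U$, and it equals one if the bridges have no common site. These terms are therefore bounded entrywise by $e^{U1[b\cap b'\ne\emptyset]}$ times an operator $S^\dagger S^\dagger e^{-K}SS$, whose norm is at most one.

The same member can occur twice only if $b=b'$. By (D1), these terms give an average over $\gamma\in\mathcal T_b$ of

$$\lambda(\mathcal T_b)^{-1}\,S_{x'}^\dagger(n_{x'}+1)^{-1/2}\,\mathcal U_\gamma^+\,(n_x+1)^{-1/2}S_x .$$

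The trajectory stays at each end for a time of at least $1/3$. By (A4), the norm is at most $Ct^{-|b|}/\bar n$. This proves (D2).

### 2. The reference vector

Let $x\in\mathcal C$ and $y\in\mathcal Y$, and run the path of Appendix B from $y$ to $x$. Replace each step by $T_0=\lceil t^{-(L+1)/2}\rceil$ unit time slots. In one slot, chosen uniformly and independently, follow a shortest lattice path realizing the step. In the other slots use bridges of length zero. This gives a random sequence $b_1,\dots,b_T$, where $T=10kD_0T_0$ does not depend on $x$ or $y$.

For two independent copies, multiply the bounds (D2) and average over the slots. A step without a meeting contributes at most one. A step with a meeting contributes at most

$$(1+CU)^{T_0}\big(1+CUt^{-L-1}/T_0\big)\le e^{Cg}.$$

Consequently

$$\mathbb E_{\rm paths}\prod_j\big\|[Z_{b_j}Z_{b'_j}]\big\|\le\mathcal I_{xy}:=\mathbb E_{\rm paths}\,e^{CgI}.$$

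On the other hand, every sequence satisfies $[Z_{b_T}]\cdots[Z_{b_1}]=S_x^\dagger e^{-TK}S_y$. Apply the Schwarz inequality to the function $\mathbb E_{\rm paths}\prod_jZ_{b_j}(\omega_j)$ of the $T$ successive families. For any vector $\Theta\ge0$ we obtain, componentwise,

$$\big(S_x^\dagger e^{-TK}S_y\Theta\big)^2\le\big(e^{-TK}\Theta\big)\ \mathbb E_{\rm paths}[Z_{b_T}Z_{b'_T}]\cdots[Z_{b_1}Z_{b'_1}]\Theta .$$

Hence, with the convention $0/0=0$,

$$\left\|\frac{(e^{-TK}S_y\Theta)^2}{S_xe^{-TK}\Theta}\right\|\le\mathcal I_{xy}\|\Theta\|.\tag{D3}$$

Let $\bar S$ and $\mathcal I_x$ be the averages of $S_y$ and $\mathcal I_{xy}$ over $y\in\mathcal Y$. Let $\bar{\mathcal I}$ be the average of $\mathcal I_x$ over $x\in\mathcal Y$. Set $\mathcal I_x$ and $\bar{\mathcal I}$ equal to one where they are undefined. From (B1) and $|\mathcal Y|\ge cM$, for small $g$,

$$\mathbb E(\mathcal I_x-1)^4+\mathbb E(\bar{\mathcal I}-1)^4\le Cg^4.\tag{D4}$$

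We use (D3) twice. The choice $\Theta=\Psi$, together with convexity, gives

$$\|\Phi_0^2/S_x\Psi\|\le\mathcal I_x\quad(x\in\mathcal C),\qquad\Phi_0=e^{-TK}\bar S\Psi.\tag{D5}$$

The choice $\Theta=S_y^\dagger\Psi$ gives $\|\Psi^2/\Xi\|\le\mathcal I_{xy}$, where $\Xi=S_xe^{-TK}S_y^\dagger\Psi$. Since $1\le\langle\Psi,\Xi\rangle\langle\Psi,\Psi^2/\Xi\rangle$, we have $\langle\Psi,\Xi\rangle\ge1/\mathcal I_{xy}$.

Averaging over $x,y\in\mathcal Y$ and using $K\ge0$ yields $\|\bar S^\dagger\Psi\|^2\ge1/\bar{\mathcal I}$. As $[S_x,S_y^\dagger]=\delta_{xy}1_{n_x=0}$, it follows that

$$\|\bar S\Psi\|^2\ge1/\bar{\mathcal I}-C/M.$$

The vector $\bar S\Psi$ also has very little energy:

$$\langle\bar S\Psi,K\bar S\Psi\rangle\le\big\langle[\bar S^\dagger,[K,\bar S]]\big\rangle\le C\bar n/M.$$

Indeed, $[S_x^\dagger,[K,S_y]]$ vanishes unless $x$ and $y$ are equal or adjacent, and its expectation is then at most $C\bar n$.

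Now take $\tau=\vartheta^{-1/2}$ and $\Phi_1=e^{-\tau K}\Phi_0$. From $e^{-2sK}\ge1-2sK$,

$$\|\Phi_1\|^2\ge\frac1{\bar{\mathcal I}}-\frac{C\bar n(T+\tau)}M.$$

The last term vanishes as $\ell\to\infty$, because $T\le CT_0\ell$ and $d\ge2$. By (D4), $\|\Phi_1\|=1-o(1)$ on an event $\mathcal G'\subset\mathcal G$ of probability tending to one. We choose $\Phi=\Phi_1/\|\Phi_1\|$.

### 3. Entering the barriers

For $z\in\mathcal V$, let $\mathcal T_z$ consist of the trajectories of duration $\tau$ that follow a shortest path from $F$ to $z$ and do not jump before time $s_0$. Their initial sites belong to $\mathcal C$. Since $\tau\to\infty$, integration over the jump times gives

$$\lambda(\mathcal T_z)=(1-o(1))\,m_z\epsilon^{h_z}.$$

Let $\nu$ be the normalized restriction of $\lambda$ to $\mathcal T_z$.

Counting the trajectories that end at $z$ by means of (D1), we find

$$n_ze^{-\tau K}=\int_{\gamma(\tau)=z}\lambda(d\gamma)\,a_z^\dagger\,\mathcal U_\gamma^-\,a_{\gamma(0)}.$$

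Cancel the injective operator $a_z^\dagger$ and apply both sides to $\Psi$. This gives, componentwise,

$$\psi_z\ge\lambda(\mathcal T_z)\int\nu(d\gamma)\,\mathcal U_\gamma^-\psi_{\gamma(0)}.$$

The Schwarz inequality for $\nu\otimes\Omega$ gives

$$\Phi_1^2\le\Big(\int\nu(d\gamma)\,\mathcal U_\gamma^-\psi_{\gamma(0)}\Big)\Big(\int\nu(d\gamma)\,\mathcal U_\gamma^+\frac{\Phi_0^2}{\psi_{\gamma(0)}}\Big).$$

By (A4) and $\vartheta\tau\to0$, we have $\|\mathcal U_\gamma^+(n_{\gamma(0)}+1)^{-1/2}\|\le(1+o(1))\bar n^{-1/2}$. Combining these bounds with (D5) proves (10), where $\mathcal J_z$ is the largest $\mathcal I_x$ within distance $L$ of $z$. The moment bound on $\mathcal J_z$ follows from (D4).

## Appendix E: Freezing of the puddles

We now prove Theorem 2. We may assume that all puddles have diameter below $\ell/4$, since this has probability tending to one.

For a puddle $P$, let $N_P$ be its number operator and $N_P^*(\mu)$ the particle number of a ground state of the isolated puddle. Let $K_P\ge0$ be its Hamiltonian minus its ground energy. Comparison with a product state bounds $\langle K_P\rangle$ by the hopping energy across its boundary. Boundary bonds have $h_x+h_y\ge L$, so (9) gives

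$$\langle K_P\rangle\le C|P|\,\bar nt^{L+1}\le C|P|\,U/g^2.$$

The integer $N_P^*(\mu)$ is nondecreasing and at most $C|P|/U$ on $[0,1]$. Outside a set of $\mu$ of measure $C|P|/g$, it is therefore constant within distance $U/g$ of $\mu$. For such $\mu$ we have $K_P\ge(U/g)|N_P-N_P^*|$.

Averaged over $\mu$, the probability in $\Psi$ that $N_P\ne N_P^*$ is thus at most $C|P|/g$. A site outside the puddles has $2h_z\ge L+1$, so its mean occupation is at most $CU/g^2$.

In (6), use the trial function

$$f=\sum_z(X_z-z_1)n_z+\sum_{(P,z)}(X_P-z_1)\,1[N_P<N_P^*,\ n_z\ge1].$$

Here $X$ is as in Appendix C, and the second sum runs over puddles $P$ and adjacent sites $z$ lying outside all puddles. The bracket in (6) vanishes on bonds inside a puddle. On any other bond $e$ it is bounded by $\Pi_e$, which denotes a polynomial in the sizes of the puddles containing or adjacent to an end of $e$.

Bonds with $h_x+h_y>L$ contribute at most $\Pi_e\bar n\epsilon^{L+1}$ each. It remains to treat bonds $e=\{x,y\}$ with $h_x+h_y=L$ that do not lie inside a puddle.

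Call a configuration *regular* if each puddle containing or adjacent to $x$ or $y$ has $N_P=N_P^*$, and all outside sites adjacent to these puddles are empty. Let $\mathcal A$ be the complementary event. Its probability $P_\Psi(\mathcal A)$ has $\mu$-average at most $\Pi_e/g$.

- If $L$ is even, $x$ and $y$ lie in different puddles. Then $\xi+x$ and $\xi+y$ cannot both be regular.
- If $L$ is odd, one end, say $x$, lies in a puddle $P$, and $y$ lies outside all puddles. If $\xi+x$ is regular, the hop switches on exactly the term $(P,y)$ of $f$, and the bracket vanishes.

In both cases the bond contributes at most two terms of the form $\Pi_e\,\|1_{\mathcal A}(\cdot+x)\psi_x\|\,\|\psi_y\|$, with $x$ in a puddle.

The resolvent of $K$ preserves positivity. Hence (A1) gives $\psi_z\le t(K+1-\mu)^{-1}\sum_{z'\sim z}\psi_{z'}$ componentwise for $z\notin F$. Iterating,

$$\psi_x\le\epsilon^{h_x}\sum_{x'}\Big(1+\frac K{1-\mu}\Big)^{-h_x}\psi_{x'}+O\big(\sqrt{\bar n}\,\epsilon^{h_x+1}\big),$$

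with the error measured in norm. The sum runs over the initial sites of the $m_x$ shortest paths from $F$ to $x$. These sites lie in the puddle of $x$.

Moreover,

$$\langle\psi_{x'},K\psi_{x'}\rangle\le\big\langle[a_{x'},[K,a_{x'}^\dagger]]\big\rangle=2U\rho_{x'}-\mu\le C.$$

Omitting the resolvents therefore changes each term of the sum by $O(1)$ in norm.

Finally, $1_{\mathcal A}(\xi+x)=1_{\mathcal A}(\xi+x')$, and (A2) gives $\langle n_{x'}1_{\mathcal A}\rangle\le C\bar nP_\Psi(\mathcal A)^{1/2}$. Thus

$$\|1_{\mathcal A}(\cdot+x)\psi_x\|\le C\sqrt{\bar n}\,\epsilon^{h_x}\big(P_\Psi(\mathcal A)^{1/4}+\sqrt U+t\big).$$

All moments of $\Pi_e$ are bounded. On the event fixed at the start, the mean of $Nf_s/(M\bar n\epsilon^L)$ over $\mu$ and the disorder is therefore at most $C(g^{-1/4}+\sqrt U+t)$. This tends to zero, and $N\simeq q\bar nM$, so Theorem 2 follows.
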